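\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp conditions for guaranteed branches of periodic orbits in Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hooton, Balanov and Rachinskii showed that a branch of periodic orbits of an equivariant system reaches a prescribed amplitude if the nonlinearity lies in a sufficiently narrow sector. We obtain the same conclusion under a weaker condition, which is also necessary for systems without symmetry in dimension at least four, up to an arbitrarily small widening of the sector. We also give a computable version. For homogeneous sector estimates, it replaces a sum of resolvent norms over all harmonics by their maximum, and it is sharp whenever the linear part is repeated sufficiently many times. For the linear part $(\alpha+i)x$ on $\C^m$, $m\ge2$, the optimal sector coefficient is exactly $1/3$.
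\end{abstract}

\section{Introduction}

Global bifurcation theory, developed by Rabinowitz \cite{Rab} and, for periodic orbits, by Alexander and Yorke \cite{AY}, shows that a branch born at a Hopf point cannot simply stop. It does not say how large the orbits become. A branch may leave every compact set only because the period grows, as in a blue sky catastrophe \cite{TS}. The equivariant global alternatives (see \cite{AED,IV} and, more recently, \cite{BKMR,Ghanem}) leave the same possibility open. Information about amplitudes therefore requires separate control of the period.

Such control can come from a sector estimate $|f(\alpha,x)|\le N(\alpha)|x|$ on the nonlinearity of the system $\dot x=A(\alpha)x+f(\alpha,x)$. Sector estimates were used to find cycles and continua of cycles in control systems in \cite{BKR,KR}. General equivariant systems were treated by Hooton, Balanov and Rachinskii \cite[Theorem 3.3]{HBR}. Let $\Delta_l$ be the matrix $il\beta-A(\alpha)$, restricted to the harmonics with the prescribed symmetry. They proved that a branch extends as far as the sector estimate holds, provided that
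\begin{equation}\label{old}
\sqrt{2\pi}\,N(\alpha)M(\alpha,\beta)<1,\qquad M=\Big(\sum_{l\ge0}|\Delta_l^{-1}|^2\Big)^{1/2},
\end{equation}
on a contour in the $(\alpha,\beta)$-plane enclosing a non-zero crossing number. We know of no stronger result of this kind for general systems, and of no converse.

Our aim is to determine which pairs $(A,N)$ guarantee such a branch. Theorem \ref{thm:gain} replaces \eqref{old} by
\begin{equation}\label{new}
N(\alpha)\max_{l\ge0}|\Delta_l^{-1}|<1 .
\end{equation}
The improvement in $N$ is a factor of at least $\sqrt{2\pi}$ and can be arbitrarily large. Theorem \ref{thm:exact}, the main result, gives a still weaker sufficient condition in terms of the periodic solutions of a differential inequality, and shows that this condition is necessary. Both theorems also cover the inhomogeneous estimates allowed in \cite{HBR}. Theorem \ref{thm:mult} shows that \eqref{new} is itself sharp when the linear part has enough identical blocks. This remains true for $C^\infty$ systems and for branches with unbounded period. The existence statements hold in every dimension and for every finite symmetry group. Necessity is proved for the trivial group in dimension at least four, and we do not claim it in the other cases.

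The existence proof follows the $S^1$-degree scheme of \cite{HBR}, but on domains that need not be products. Attaching an index to a compact open set of periodic orbits goes back to Fuller \cite{Fuller}; see also \cite{Sav}. For the converse, we draw paths of loops inside the sector and realize them as isolated branches of a differential equation. The signs which decide whether two Hopf points can be joined are the center indices of Mallet-Paret and Yorke \cite{MY}. Necessary and sufficient conditions for local bifurcation under arbitrary nonlinear perturbations were studied through obstruction theory by Ize \cite{Ize85,Ize88}. In our problem the perturbation has to be a vector field and has to obey a given pointwise bound.

Section \ref{prelim} fixes the tools and Section \ref{main} states the results. Sections \ref{exist}--\ref{multi} contain the proofs, and Section \ref{examples} gives three examples.

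\section{Preliminaries}\label{prelim}

\subsection{$S^1$-degree}
Let $\W$ be an isometric Banach $S^1$-representation with finite-dimensional isotypical components $\W_l$, $l\ge0$. Let $\Omega\subset\R^2\oplus\W$ be open, bounded and invariant, and let $\mathfrak F:\overline\Omega\to\R\oplus\W$ be an equivariant compact vector field without zeros on $\partial\Omega$. We write $d(\mathfrak F,\Omega)$ for the coefficient of $(\mathbb Z_1)$ in its $S^1$-degree \cite{DGJM,AED,IV}. This integer vanishes if $\mathfrak F$ has no zeros, is invariant under equivariant compact homotopies without zeros on $\partial\Omega$, and has the additivity and excision properties.

We use one computation (\cite[Theorem 4.23]{AED}; see also \cite[Lemma 4.4]{HBR}). Let $D\subset\R^2$ be an open disc. Let $a(\lambda)$, $\lambda\in\overline D$, be a continuous family of equivariant linear compact perturbations of the identity, and put $a_l=a|_{\W_l}$. If $a$ is invertible on $\partial D$ and $a_0$ is invertible on $\overline D$, then, with a fixed orientation convention,
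\begin{equation}\label{disc}
d\big((\|v\|-1,a(\lambda)v),\,D\times\{\|v\|<2\}\big)=\sign\det a_0\cdot\deg({\det}_{\C}\,a_1,D).
\end{equation}
Here $\deg$ is the Brouwer degree.

\subsection{Spatio-temporal symmetries}
Let a finite group $\Gamma$ act orthogonally on $V=\R^n$. Fix a subgroup $H\le\Gamma$ and a homomorphism $\varphi:H\to\R/\mathbb Z$. From now on, $\W$ is the space of continuous $2\pi$-periodic functions (loops) $u:\R\to V$ with symmetry at least $H^\varphi$, that is,
\[
hu(t-2\pi\varphi(h))=u(t),\qquad h\in H.
\]
It carries the norm $\|u\|=\max|u(t)|$, and $S^1$ acts on it by time shifts. Its unit sphere is denoted by $S$. The $l$-th Fourier coefficient of $u\in\W$ belongs to
\[
W_l=\{\xi\in\C^n:\ h\xi=e^{2\pi il\varphi(h)}\xi\ \text{ for all }h\in H\}.
\]

\subsection{Continua}
We use two standard facts about a compact metric space $X$ \cite{Kur}. First, every sequence of continua in $X$ has a subsequence converging to a continuum in the Hausdorff metric. Second (the separation lemma), if no continuum meets both of two disjoint closed sets $P_0,P_1\subset X$, then $X$ is a disjoint union of compact sets $X_0\supset P_0$ and $X_1\supset P_1$. Consequently, if a continuous function takes the values $a<b$ on a continuum, then its range on some subcontinuum is exactly $[a,b]$.

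\section{Main results}\label{main}

Let $I=[\alpha_-,\alpha_+]$. Consider the system
\begin{equation}\label{ode}
\dot x=A(\alpha)x+f(\alpha,x),\qquad \alpha\in I,\ x\in V,
\end{equation}
where the matrix $A$ and the map $f$ are continuous and $\Gamma$-equivariant. By a \emph{solution} we mean a triple $(\alpha,\beta,u)\in I\times(0,\infty)\times\W$ such that
\begin{equation}\label{per}
\beta\dot u=A(\alpha)u+f(\alpha,u).
\end{equation}
It represents the orbit $x(t)=u(\beta t)$ of period $2\pi/\beta$.

\begin{definition}[cf.\ \cite{HBR}]
Let $0\le r<R$. A \emph{branch from $r$ to $R$} is a compact connected set of solutions on which $\|u\|$ takes the values $r$ and $R$, and on which $u$ is non-constant, except that $u=0$ is permitted if $r=0$.
\end{definition}

In particular, the period is bounded on a branch. Our assumption on the nonlinearity is the sector estimate of \cite{HBR}, with a function $N:I\to[0,\infty)$.

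\medskip\noindent
\textbf{(S)} $|f(\alpha,x)|\le N(\alpha)\max\{r,|x|\}$ for $\alpha\in I$ and $|x|\le R$.

\medskip
For $l\ge0$ put
\[
\Delta_l(\alpha,\beta)=(il\beta\,\Id-A(\alpha))|_{W_l},\qquad \Lambda_l=\det\Delta_l ,
\]
with $\Lambda_l=1$ and $|\Delta_l^{-1}|=0$ if $W_l=\{0\}$. Let $\Sigma_0\subset I\times(0,\infty)$ be the closed set where some $\Lambda_l$ vanishes. Outside $\Sigma_0$ define the gain
\[
g(\alpha,\beta)=
\begin{cases}
\max_{l\ge0}|\Delta_l(\alpha,\beta)^{-1}| &\text{if } r=0,\\[2pt]
\big\|(\beta\frac{d}{dt}-A(\alpha))^{-1}\big\|_{\W\to\W} &\text{if } r>0.
\end{cases}
\]
Call a bounded open set $D\subset\R^2$ \emph{admissible} if $\overline D\subset I\times(0,\infty)$ and $\partial D\cap\Sigma_0=\emptyset$.

\medskip\noindent
\textbf{(G)} There is an admissible set $D$ such that $\deg(\Lambda_1,D)\ne0$ and $Ng<1$ on $\partial D$.

\begin{theorem}\label{thm:gain}
If \textbf{(S)} and \textbf{(G)} hold, then \eqref{ode} has a branch from $r$ to $R$ with symmetry at least $H^\varphi$, on which $(\alpha,\beta)\in\overline D$.
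\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.3]{HBR}. Conditions (P2) and (P3) of that paper yield a disc with $\deg(\Lambda_1,D)\ne0$ (see the proof of Corollary 4.5 there), (P4) is \textbf{(S)}, and (P5) is \eqref{old}. Clearly $g\le M$ if $r=0$. If $r>0$, then $g\le\sqrt2M$: for $w=\beta\dot u-Au$, the Cauchy--Schwarz inequality gives
\[
\|u\|\le\sum_{l\in\mathbb Z}|\Delta_{|l|}^{-1}|\,|\hat w_l|\le\sqrt2M\Big(\sum_{l\in\mathbb Z}|\hat w_l|^2\Big)^{1/2}\le\sqrt2M\|w\|.
\]
\end{remark}

For the remaining results, $N$ is assumed continuous. Put $w_u(t)=|u(t)|$ if $r=0$, and $w_u(t)=\|u\|$ if $r>0$. Let $\K_N$ be the set of all $(\alpha,\beta,v)\in I\times(0,\infty)\times S$ such that $v$ is Lipschitz and
\begin{equation}\label{ineq}
|\beta\dot v(t)-A(\alpha)v(t)|\le N(\alpha)w_v(t)\quad\text{for almost all }t.
\end{equation}
The integrated form of \eqref{ineq} is preserved by uniform limits. Hence, by the Arzel\`a--Ascoli theorem, the part of $\K_N$ over any compact set of pairs $(\alpha,\beta)$ is compact. The set $\K_0\subset\K_N$ consists of the normalized solutions of the linear system, and it projects onto $\Sigma_0$.

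An \emph{isolated part} of $\K_N$ is a compact, relatively open subset $Z$ on which $\alpha\ne\alpha_\pm$. It contains no constant loop, since otherwise it would contain that loop for every $\beta>0$. Each fibre of $\K_0$ is the unit sphere of a vector space, and it is connected unless it consists of two constants. Therefore $Z\cap\K_0$ is the union of the fibres over a compact, relatively open set $Y\subset\Sigma_0$.

The function $\Lambda_0$ is real and independent of $\beta$, so it has no zeros in the closure of an admissible set $D$. Put
\[
\iota(D)=\deg(\Lambda_1,D\cap\{\Lambda_0>0\})-\deg(\Lambda_1,D\cap\{\Lambda_0<0\}).
\]
Define $\ind Z=\iota(D)$, where $D$ is any admissible set with $D\cap\Sigma_0=Y$. By excision, the choice of $D$ is immaterial. Thus $\ind Z$ is a signed sum of the crossing numbers of the Hopf points contained in $Z$.

\medskip\noindent
\textbf{(K)} The set $\K_N$ has an isolated part of non-zero index.

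\begin{theorem}\label{thm:exact}
Fix $A$, $N$ and $r\ge0$.
\begin{itemize}
\item[(a)] Suppose \textbf{(K)} holds. Then there are $\eps>0$ and $0<\beta_-<\beta_+$ with the following property. For every $R>r$ and every $f$ satisfying \textbf{(S)} with $N+\eps$ in place of $N$, there is a branch from $r$ to $R$ with symmetry at least $H^\varphi$, on which $\beta_-\le\beta\le\beta_+$.
\item[(b)] Suppose \textbf{(K)} fails, $\Gamma$ is trivial and $n\ge4$. Then for all $\eps,\beta_->0$ there are $R>r$ and a continuous $f$ with
\[
|f(\alpha,x)|\le(N(\alpha)+\eps)\max\{r,|x|\}\quad\text{on }I\times V
\]
such that no branch from $r$ to $R$ lies in $\{\beta\ge\beta_-\}$. If $r=0$, then $f$ can be chosen so that there is no branch at all from $0$ to any $R>0$.
\end{itemize}
\end{theorem}

So, for trivial $\Gamma$ and $n\ge4$, condition \textbf{(K)} is equivalent to the conclusion of (a). Condition \textbf{(G)} implies \textbf{(K)}, and is strictly stronger in general (Example 1). The difference disappears for repeated linear parts.

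\begin{theorem}\label{thm:mult}
Let $\Gamma$ be trivial, $r=0$, $V=(\C^d)^m$ and $A=B\oplus\dots\oplus B$, where $B(\alpha)$ is a complex $d\times d$ matrix.
\begin{itemize}
\item[(a)] If $m\ge2$, then \textbf{(G)} and \textbf{(K)} are equivalent.
\item[(b)] Let $m\ge4$ and suppose \textbf{(G)} fails. Then for all $\eps,R>0$ there are $\rho\in(0,R)$ and a system \eqref{ode} with $C^\infty$ right-hand side and $|f|\le(N+\eps)|x|$ on $I\times V$ such that no connected set of non-constant solutions, compact or not, meets both $\{\|u\|\le\rho\}$ and $\{\|u\|\ge R\}$.
\end{itemize}
\end{theorem}

\begin{remark}
One may take for $B$ any real family. Then $A$ consists of $2m$ copies of that family. The set $\Sigma_0$ and the gain $g$ are unchanged, and $\deg(\Lambda_1,D)$ is multiplied by $2m$. Hence, whenever \textbf{(G)} fails for a real family with $r=0$, there is a smooth counterexample made of eight coupled copies of it, in an arbitrarily slightly wider sector.
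\end{remark}

\section{Proofs of Theorems \ref{thm:gain} and \ref{thm:exact}(a)}\label{exist}

\subsection{Operator reformulation}
The operator $T=(\frac d{dt}+1)^{-1}$ is compact and equivariant on $\W$. For $s>0$ and $\mu\in[0,1]$ put
\[
\mathfrak F_{s,\mu}(\alpha,\beta,v)=\Big(\|v\|-1,\ v-T\big[v+\beta^{-1}\big(A(\alpha)v+\mu s^{-1}f(\alpha,sv)\big)\big]\Big).
\]
Its zeros are the points with $v\in S$ for which $u=sv$ solves \eqref{per} with $\mu f$ in place of $f$. The field $\mathfrak F_0=\mathfrak F_{s,0}$ does not depend on $s$. Under \textbf{(S)}, every zero with $r\le s\le R$ satisfies \eqref{ineq}.

For an open invariant bounded set $U\subset\R^2\times S$, we write $d(\mathfrak F,U)$ for the degree on the set
\[
\{(\alpha,\beta,v):\ 1/2<\|v\|<2,\ (\alpha,\beta,v/\|v\|)\in U\}.
\]

\subsection{Auxiliary lemmas}
An isolated part $Z$ of $\K_N$ is invariant, because $S^1$-orbits are connected. Its $\delta$-neighbourhood $U$ in $\R^2\times S$ is therefore invariant. For small $\delta$, the set $\overline U$ lies over a compact subset of $(\alpha_-,\alpha_+)\times(0,\infty)$ and $\overline U\cap\K_N=Z$. We call such a set $U$ an \emph{isolating neighbourhood}.

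\begin{lemma}\label{lem:deg}
If $D$ is admissible, then $d(\mathfrak F_0,D\times S)=\iota(D)$. If $U$ is an isolating neighbourhood of $Z$, then $d(\mathfrak F_0,U)=\ind Z$.
\end{lemma}

\begin{proof}
On the $l$-th harmonic, the second component of $\mathfrak F_0$ acts as $a_l=\Delta_l/(\beta(1+il))$. The matrix $a_0$ is invertible on $\overline D$, and so are all but finitely many $a_l$. Singular complex matrices have real codimension two. After a small perturbation of the remaining $a_l$, their determinants thus have finitely many zeros in $\overline D$. Surround these zeros by disjoint discs and add up \eqref{disc}. This proves the first formula.

For the second, take $D$ as in the definition of $\ind Z$. Then $\mathfrak F_0$ has the same zeros in $U$ and in $D\times S$, and excision applies.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $U\subset\R^2\times S$ be open and invariant, with $\overline U\subset I\times[\beta_-,\beta_+]\times S$ and $\beta_->0$. Suppose that $\mathfrak F_{s,\mu}$ has no zeros on $\partial U$ for $\mu\in[0,1]$ and $s\in[r,R]\setminus\{0\}$, and that $d(\mathfrak F_0,U)\ne0$. Then there is a branch from $r$ to $R$ over the closure of the projection of $U$ to the $(\alpha,\beta)$-plane.
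\end{lemma}

\begin{proof}
Let $r>0$, and consider the compact set
\[
X=\{(s,p)\in[r,R]\times\overline U:\ \mathfrak F_{s,1}(p)=0\}.
\]
Suppose that no continuum in $X$ meets both $s=r$ and $s=R$. The separation lemma gives $X=X_0\sqcup X_1$, where $X_0$ contains the slice $s=r$ and $X_1$ contains the slice $s=R$. Both sets are invariant. Choose an invariant relatively open set $O\subset[r,R]\times U$ with $X_0\subset O$ and $\overline O\cap X_1=\emptyset$.

By excision and homotopy invariance, the degree of $\mathfrak F_{s,1}$ on the slice $O_s$ is locally constant in $s$. At $s=r$ it equals $d(\mathfrak F_{r,1},U)=d(\mathfrak F_0,U)\ne0$. At $s=R$ it is zero. This contradiction gives a continuum of solutions $u=sv$ joining the two spheres. If $r=0$, apply this on $[1/k,R]$ and pass to a Hausdorff limit in the compact set of solutions with $\beta_-\le\beta\le\beta_+$ and $\|u\|\le R$.

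In both cases, each non-zero element satisfies $(\alpha,\beta,u/\|u\|)\in\overline U$. If $u$ were constant, it would be a solution for every $\beta$, and varying $\beta$ would give a zero on $\partial U$.
\end{proof}

\subsection{Completion of the proofs}
Assume \textbf{(G)}, and let $v\in S$ satisfy \eqref{ineq} at a point of $\partial D$. If $r=0$, Parseval's identity gives
\[
\|v\|_{L^2}\le g\|\beta\dot v-Av\|_{L^2}\le gN\|v\|_{L^2}<\|v\|_{L^2}.
\]
If $r>0$, every mollification of $v$ has norm at most $gN$, so $1=\|v\|\le gN<1$. Hence there is no such $v$. Replacing $D$ by one of the sets $D\cap\{\pm\Lambda_0>0\}$, we may assume that $\iota(D)\ne0$. Lemmas \ref{lem:deg} and \ref{lem:cont} with $U=D\times S$ now prove Theorem \ref{thm:gain}. For continuous $N$, the set $\K_N\cap(D\times S)$ is an isolated part of index $\iota(D)$. Thus \textbf{(G)} implies \textbf{(K)}.

Now assume \textbf{(K)}, and let $U$ be an isolating neighbourhood of a part of non-zero index. The compact sets $\K_{N+\eps}\cap\partial U$ decrease to the empty set as $\eps\downarrow0$, so one of them is empty. The same two lemmas prove Theorem \ref{thm:exact}(a). \qed

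\section{Proof of Theorem \ref{thm:exact}(b)}\label{converse}

In this section $\Gamma$ is trivial, $n\ge4$ and \textbf{(K)} fails. Fix $\eps>0$. It suffices to construct examples with the coefficient $N+2\eps$. Extend $A$ and $N$ continuously to $\R$, as constants on each side of $I$. If $r>0$, rescale $x$ so that $r<1$ and $N+\eps\le(N+2\eps)r$. General position arguments below use the transversality theorem \cite{Hirsch}.

\subsection{Pairing the Hopf points}
Choose a generic smooth family $\tilde A$ with $|\tilde A-A|<\eps/2$. In $I$, it has non-zero imaginary eigenvalues only at finitely many distinct interior points $\alpha_j$. At each of them, the spectrum on the imaginary axis is one simple pair $\pm i\omega_j$, $\omega_j>0$, which crosses the axis transversally.

Near $\alpha_j$, block-diagonalize $\tilde A$ smoothly. By a further small perturbation, make the real part of the critical eigenvalue affine in $\alpha$ and all the other data constant near $\alpha_j$. In suitable linear coordinates $(z,y)\in\C\times\R^{n-2}$, the system $\dot x=\tilde A(\alpha)x$ then reads
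\begin{equation}\label{normal}
\dot z=\big(c_j(\alpha-\alpha_j)+i\omega_j\big)z,\qquad \dot y=L_jy
\end{equation}
for $\alpha$ near $\alpha_j$, where $c_j\ne0$ and $L_j$ is hyperbolic. Let $v_j$ be the loop $z=e^{it}$, $y=0$, with the coordinates scaled so that $\|v_j\|=1$. Put
\[
h_j=(\alpha_j,\omega_j,v_j),\qquad \kappa_j=\sign\big(c_j\det(-L_j)\big).
\]
The contribution of $(\alpha_j,\omega_j)$ to the number $\iota$ of the family $\tilde A$ is $-\kappa_j$.

Consider the open set
\[
\U_\eps=\big\{(\alpha,\beta,u):\ |\beta\dot u(t)-A(\alpha)u(t)|<(N(\alpha)+\eps)w_u(t)\ \text{for all }t\big\}
\]
in $\R\times(0,\infty)\times C^1(S^1;V)$. It contains every $h_j$ and is invariant under scaling of $u$. Call a connected component of $\U_\eps$ \emph{trapped} if on it $\alpha\in I$ and $\inf\beta>0$.

\begin{lemma}\label{lem:pair}
If $\mathcal C$ is a trapped component, then $\sum_{h_j\in\mathcal C}\kappa_j=0$.
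\end{lemma}

\begin{proof}
Put $\K'=\K_{N+\eps/2}$. For $p=(\alpha,\beta,v)\in\K'$, let $v_\eta$ be the mollification of $v$ at scale $\eta$. Then
\[
|\beta\dot v_\eta-Av_\eta|\le(N+\eps/2)(w_v)_\eta .
\]
The function $w_v$ is positive; for $r=0$ this follows from \eqref{ineq} and Gronwall's inequality. Hence $(\alpha,\beta,v_\eta)\in\U_\eps$ for all small $\eta>0$, locally uniformly in $p$. The component $\mathcal C(p)$ containing these points is therefore a locally constant function of $p$. If $v$ is smooth, then $p\in\mathcal C(p)$.

The set $Z'=\{p:\mathcal C(p)=\mathcal C\}$ is open and closed in $\K'$. On it $\beta$ is bounded away from zero, and $\alpha\ne\alpha_\pm$ because $\mathcal C$ is open.

Suppose that $(\alpha^k,\beta^k,v^k)\in Z'$ and $\beta^k\to\infty$. Along a subsequence, $\alpha^k\to\alpha$ and $v^k$ tends to a constant unit vector $c$. Averaging \eqref{ineq} gives $|A(\alpha)c|\le N(\alpha)+\eps/2$. For large $k$ and small $\eta$, the segment from $v^k_\eta$ to $c$ thus lies in $\U_\eps$ over $(\alpha^k,\beta^k)$. Then $(\alpha^k,\beta,c)\in\mathcal C$ for all $\beta>0$, which is impossible in a trapped component. Hence $Z'$ is an isolated part of $\K'$.

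The index depends only on the intersection with $\K_0$. Since \textbf{(K)} fails, $\ind Z'=\ind(Z'\cap\K_N)=0$. Normalized solutions of the linear systems with matrices $A+\mu(\tilde A-A)$, $0\le\mu\le1$, belong to $\K'$. So the field associated with $\tilde A$ also has degree zero on an isolating neighbourhood of $Z'$. By Lemma \ref{lem:deg} applied to $\tilde A$, this degree is $-\sum_{h_j\in\mathcal C}\kappa_j$.
\end{proof}

\subsection{Realization of arcs of loops}
Call a velocity $\dot x$ \emph{allowed} at $(\alpha,x)$ if
\[
|\dot x-A(\alpha)x|<(N(\alpha)+2\eps)\max\{r,|x|\}.
\]
This condition is open, and it is convex in $\dot x$. A triple $(\alpha,\beta,u)$ is allowed if $\beta\dot u(t)$ is allowed at $(\alpha,u(t))$ for all $t$. The points of $\U_\eps$ with $\|u\|=1$ are allowed, and so are the triples $(\alpha_j,\omega_j,e^\tau v_j)$, $\tau\in\R$.

Fix $\sigma\in\{1,-1\}$. An \emph{arc} is a family $(\alpha(s),\beta(s),u_s)$ of allowed triples, smooth in $s$ and in the loop variable $\theta$, such that for some $j$
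\[
(\alpha(s),\beta(s),u_s)=(\alpha_j,\omega_j,e^{-\sigma s}v_j)\quad\text{for }s\le0.
\]
We require one of the following:
\begin{itemize}
\item $s$ ranges over $(-\infty,1]$; then the triple at $s=1$ is called the \emph{end};
\item $s$ ranges over $\R$, and the family equals $(\alpha_k,\omega_k,e^{\sigma(s-1)}v_k)$ for $s\ge1$, where $\kappa_k=-\kappa_j$.
\end{itemize}
The prescribed parts are called \emph{rays}. They run to infinity if $\sigma=1$ and to zero if $\sigma=-1$. To the arc we attach the sign $\kappa=-\sigma\kappa_j$, which also equals $\sigma\kappa_k$ in the second case.

A \emph{system of arcs} uses each ray exactly once. It is \emph{regular} if each map $(s,\theta)\mapsto u_s(\theta)$ is an immersion into $V\setminus\{0\}$, and the maps $(s,\theta)\mapsto(\alpha(s),u_s(\theta))$ are injective with disjoint images. The triples
\[
\big(\alpha(s),\ \beta(s)/k,\ u_s(k\,\cdot+\theta_0)\big),\qquad k\in\mathbb N,\ \theta_0\in\R,
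\]
are called \emph{covers}.

\begin{lemma}\label{lem:gen}
Suppose a system of arcs is regular over a closed set of values of $s$ that includes the rays. Then it becomes regular after an arbitrarily small perturbation on the complementary, free, values of $s$. If $n\ge7$, the loops with free $s$ can also be made to miss finitely many given four-dimensional submanifolds of $V$.
\end{lemma}

\begin{proof}
On each arc, take a smooth function $\chi(s)\ge0$ that is positive exactly at the free values. Add $\chi(s)P(s,\cos\theta,\sin\theta)$ to $u_s(\theta)$, where $P:\R^3\to V$ is a small affine map chosen independently for each arc.

For almost every choice, the following hold at free values of $s$. The map is an immersion, since $n\times2$ matrices of rank below two have codimension $n-1>2$. It misses the origin and the given submanifolds. Each loop is simple, since $u_s(\theta)=u_s(\theta')$ imposes $n\ge4$ conditions on three variables. Finally, all double points involving a free value of $s$ are transverse, so there are at most countably many of them.

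The two preimages of such a double point lie on different loops. Adding $\chi(s)(a+bs)$ to $\alpha(s)$, with generic small $a,b$ for each arc, gives them different values of $\alpha$.
\end{proof}

\begin{lemma}\label{lem:real}
For every regular system of arcs there is a smooth map $F:\R\times V\to V$ with the following properties.
\begin{itemize}
\item[(i)] $F(\alpha,x)$ is allowed for $x\ne0$, and $F-\tilde A(\alpha)x$ has compact support in $\R\times(V\setminus\{0\})$.
\item[(ii)] All covers solve $\beta\dot u=F(\alpha,u)$. Every solution sufficiently close to a given cover, other than a cover of an end, is itself a cover.
\item[(iii)] If $0\le s\le1$ and $\kappa\alpha'(s)>0$, then the orbit $u_s$ is hyperbolic and attracting.
\end{itemize}
\end{lemma}

\begin{proof}
We first define $F$ near the embedded cylinders $\{(\alpha(s),u_s(\theta))\}\subset\R\times V$.

\emph{The rays.} Write $z=e^{\tau+i\theta}$ in \eqref{normal}. The $j$-th ray is the set $\alpha=\alpha_j$, $y=0$, $\sigma\tau\ge0$. Near it take the field
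\begin{equation}\label{ray}
\dot\theta=\omega_j,\qquad
\begin{pmatrix}\dot\tau\\ \dot y\end{pmatrix}
=G_j(\tau)\begin{pmatrix}\alpha-\alpha_j\\ y\end{pmatrix}.
\end{equation}
Here $G_j$ is a smooth path in $GL(n-1,\R)$ equal to $\diag(\kappa_j,-\Id)$ for $|\tau|\le1$ and to $\diag(c_j,L_j)$ for $|\tau|\ge2$. Such a path exists because the two determinants have the same sign. For $|\tau|\ge2$, the field \eqref{ray} is $\tilde A(\alpha)x$.

For fixed real $\omega\ne0$, the real matrices having the eigenvalue $i\omega$ form an algebraic set of codimension two. A generic path avoids countably many such sets. We may therefore assume that the lower right $(n-2)\times(n-2)$ block of $G_j(\tau)$ never has an eigenvalue in $i\omega_j(\mathbb Q\setminus\{0\})$.

\emph{The middle parts.} Consider the part of a cylinder with $-1<s<2$, or with $-1<s\le1$ if the arc has an end. In the latter case, prolong it slightly past the end. By regularity, nearby points have tubular coordinates $(\alpha,u_s(\theta)+\nu)$, where $\nu$ is orthogonal to $\partial_su$ and $\partial_\theta u$, and both $\nu$ and $\alpha-\alpha(s)$ are small. Take the field
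\begin{equation}\label{middle}
\beta(s)\,\partial_\theta u+\kappa\,(\alpha-\alpha(s))\,\partial_su-\nu .
\end{equation}
Its trajectories satisfy
\begin{equation}\label{contract}
\tfrac d{dt}|\nu|^2=-2|\nu|^2,\qquad\text{and}\qquad
\dot\theta=\beta(s),\quad \dot s=\kappa(\alpha-\alpha(s))\quad\text{on }\nu=0 .
\end{equation}

On the overlaps $0<|\tau|<1$, the field \eqref{ray} also satisfies \eqref{contract}. Indeed, there $\dot y=-y$, the function $|\nu|^2$ is a quadratic form in $y$, and $\tau=-\sigma s$ or $\tau=\sigma(s-1)$. Property \eqref{contract} is preserved by convex combinations. We join the two fields by a partition of unity in $s$ that varies only in a compact part of each overlap.

On the cylinders, the resulting field equals $\beta(s)\partial_\theta u$. It is therefore allowed near them. Interpolate between it and $\tilde A(\alpha)x$ by a cutoff function which equals one near the compact set obtained by deleting the parts $|\tau|>2$ from the cylinders, and which is supported in a sufficiently thin neighbourhood of that set. This gives $F$ satisfying (i), and all covers are solutions. Statement (iii) follows from \eqref{contract}.

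\emph{Isolation.} Consider a sequence of solutions converging to a $k$-fold cover of a loop other than an end. Suppose first that this loop is in a middle part. By \eqref{contract}, nearby periodic orbits have $\nu=0$. On such an orbit, $s$ is a periodic solution of a scalar autonomous equation. So $s$ is constant, $\alpha=\alpha(s)$, and the solution is a cover.

Otherwise the loop is a circle $\tau=\tau_0$ on the $j$-th ray, and $F$ is given by \eqref{ray} near it. The components $q=(\tau,y)$ of our solutions satisfy an autonomous system and converge to $(\tau_0,0)$. Suppose infinitely many of them are non-constant. The functions $\dot q/\|\dot q\|$ solve the variational equation and have mean zero. A subsequence therefore converges to a non-zero $2\pi$-periodic solution, with mean zero, of
\[
(\omega_j/k)\,\dot p=G_j(\tau_0)\diag(0,\Id)\,p .
\]
The matrix on the right then has an eigenvalue in $i\omega_j(\mathbb Q\setminus\{0\})$. Its non-zero eigenvalues are eigenvalues of the lower right block of $G_j(\tau_0)$, so this is impossible. Thus $q$ is eventually constant. Since $G_j$ is invertible, $\alpha=\alpha_j$ and $y=0$, and the solution is again a cover.
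\end{proof}

\subsection{Completion of the proof}
Fix $\beta_->0$ and take $\sigma=1$. Put $r_0=r$ if $r>0$, and $r_0=1/2$ if $r=0$.

By Lemma \ref{lem:pair}, the points $h_j$ in a trapped component split into pairs with opposite $\kappa_j$. Join the members of each pair by a path in $\U_\eps$. Join each remaining $h_j$ by a path in $\U_\eps$ to a point with $\alpha\notin I$ or $\beta<\beta_-$. Normalize the loops on these paths to have norm one, attach the rays, smooth the result, and apply Lemma \ref{lem:gen}. We obtain a regular system of arcs. All its loops have norm greater than $r_0$, and every end has $\alpha\notin I$ or $\beta<\beta_-$. Let $F$ be given by Lemma \ref{lem:real}, and put $f=F-A(\alpha)x$.

Let $X$ be the set of solutions with $\alpha\in I$ and $\beta\ge\beta_-$, and let $X_0\subset X$ consist of the covers. The set $X_0$ is closed, since bounded parts of it involve a compact range of $s$ and finitely many $k$. It is open in $X$ by Lemma \ref{lem:real}(ii), since no cover of an end lies in $X$.

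By Gronwall's inequality, there is $R_0>1$ such that every solution in $X$ with $\|u\|\ge R_0$ avoids the support of $F-\tilde Ax$. If such a solution is non-constant, then by the choice of $\tilde A$ it covers a loop on a ray. Hence a branch in $X$ that reaches $R_0$ is contained in $X_0$ and cannot reach $r_0$. This proves the theorem for $r>0$.

Let $r=0$. Carry out the construction with $\beta_-=1/k$, $k=1,2,\dots$, using the same $\tilde A$. This gives fields $\tilde Ax+g_k$ and radii $R_k$. By Gronwall's inequality, there is $a_k>0$ such that every allowed triple with $\beta\ge1/k$ and $1/2\le\|u\|\le R_k$ takes its values in the shell $E_k=\{a_k\le|x|\le R_k\}$. Enlarge $E_k$ to a compact shell such that $g_k$ is supported in $\R\times E_k$. Choose $\rho_k>0$ so that the shells $\rho_kE_k$ are disjoint and shrink to the origin, and put
\[
F(\alpha,x)=\tilde A(\alpha)x+\sum_k\rho_k\,g_k(\alpha,x/\rho_k).
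\]
This field is smooth and allowed for $x\ne0$, and hence continuous everywhere.

Suppose it has a branch from $0$ to some $R>0$. For large $k$, this branch lies in $\{\beta\ge1/k\}$ and $\rho_kR_k<R$. It then contains a subcontinuum on which the range of $\|u\|$ is exactly $[\rho_k/2,\rho_kR_k]$. These solutions stay in $\rho_kE_k$. Dividing them by $\rho_k$ gives a branch from $1/2$ to $R_k$ for the field $\tilde Ax+g_k$ with $\beta\ge1/k$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:mult}}\label{multi}

\subsection{Equivalence of the two conditions}
Call a loop \emph{circular} if it has the form $e^{ilt}\xi$, where $l\in\mathbb Z$ and $\xi$ is a unit vector in one of the $m$ summands of $V$. For such a loop, \eqref{ineq} means that $|(il\beta-B)\xi|\le N$. The complexification of $A$ is unitarily equivalent to a sum of copies of $B$ and $\overline B$. Hence the circular loops in $\K_N$ project onto
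\[
\Sigma=\Sigma_0\cup\{Ng\ge1\}.
\]

Let $v$ and $v'$ satisfy \eqref{ineq} at the same point $(\alpha,\beta)$, and let them take values in disjoint groups of summands. By Pythagoras' theorem, the loops
\begin{equation}\label{fade}
v\cos\gamma+v'\sin\gamma,\qquad 0\le\gamma\le\pi/2,
\end{equation}
also satisfy \eqref{ineq}. Two loops in the same summand can be connected in this way through a copy in another summand. Thus, for $m\ge2$, all circular loops in a fibre of $\K_N$ lie in one connected component of that fibre.

Let $Z$ be an isolated part of non-zero index. The circular loops in $Z$ and those in $\K_N\setminus Z$ project onto disjoint closed sets whose union is $\Sigma$. The first of these sets, $Y'$, is compact and avoids $\alpha=\alpha_\pm$. Choose a small open neighbourhood $D$ of $Y'$ with $\overline D\cap\Sigma=Y'$. Then $D$ is admissible and $Ng<1$ on $\partial D$.

Every fibre of $\K_0$ contains a circular loop, so $D\cap\Sigma_0$ is the set $Y$ in the definition of $\ind Z$. Also, $\Lambda_0=|\det B|^{2m}\ge0$. Hence $\deg(\Lambda_1,D)=\ind Z\ne0$, and \textbf{(G)} holds. The reverse implication was proved in Section \ref{exist}. This proves (a).

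\subsection{A blue sky catastrophe inside the sector}
Let $m\ge4$ and suppose \textbf{(G)} fails. By (a), Section \ref{converse} applies. Choose $\tilde A$ there by perturbing each summand separately, so that each $v_j$ lies in one summand.

Let $\Sigma(\eps)$ be the open set of points $(\alpha,\beta)$ over which $\U_\eps$ contains a circular loop. By Parseval's identity, it is the whole projection of $\U_\eps$. A circular loop in $\U_\eps$ remains there under small changes of $(\alpha,\beta)$. Together with \eqref{fade}, this gives the following fact for every $\eps>0$.

\begin{itemize}
\item[$(*)$] The loops in $\U_\eps$ that vanish in some summand and lie over a given component of $\Sigma(\eps)$ belong to a single component of $\U_\eps$.
\end{itemize}

Consider a point $h_j$ whose component in $\U_\eps$ lies over $I$ but is not trapped. The corresponding component of $\Sigma(\eps)$ contains points $(\alpha^k,\beta^k)$ with $\alpha^k\to\alpha_*$ and $\beta^k\to0$. Passing to the limit in the circular loops over them, we find $\omega\in\R$ and a unit vector $\xi\in\C^d$ with
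\begin{equation}\label{almost}
|(i\omega-B(\alpha_*))\xi|\le N(\alpha_*)+\eps .
\end{equation}
For every $\beta>0$, some integer multiple of $\beta$ is within $\beta$ of $\omega$. So, for small $\delta$, the rectangle
\[
\Pi=\{|\alpha-\alpha_*|<\delta,\ 0<\beta<\delta\}
\]
lies in $\Sigma(2\eps)$, in the same component as $(\alpha_j,\omega_j)$.

We use a flow modelled on the mechanism of Turaev and Shilnikov \cite{TS}. Take smooth functions $a,b\ge0$ of an angle $\psi\in[-\pi,\pi]$ such that
\[
a=1\ \text{for }|\psi|\le1,\quad a=0\ \text{for }|\psi|\ge2,\quad b=0\ \text{for }|\psi|\le2,\quad \textstyle\int b\,d\psi=3\log4 .
\]
For $\eta>0$, let $X_\mu$ be the following field on $S^1\times\C$:
\[
\dot\psi=\eta(\mu+1-\cos\psi),\qquad \dot\zeta=i\omega a(\psi)\zeta-\eta b(\psi)(\zeta-1).
\]
For $0<\mu\le1$, the return map to $\psi=-2$ is a rotation about $0$ followed by a contraction towards $1$ with ratio at most $1/4$. Hence $X_\mu$ has a unique periodic orbit $\gamma_\mu$. It is hyperbolic and attracting, has frequency $\eta\sqrt{\mu(\mu+2)}$, and lies in the compact set
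\[
Q=\{(\psi,\zeta):\ |\zeta|\le1,\ \text{and }|\zeta|\ge1/2\text{ if }|\psi|<2\}.
\]

Let $\chi(\psi)\in[0,1]$ be smooth, equal to one near $0$ and supported in $|\psi|\le1$. Map $S^1\times\C$ into the copies of $\C\xi$ in the first four summands of $V$ by
\[
\Phi_\mu(\psi,\zeta)=\Big(\chi\zeta,\ (1-\chi)e^{-i\omega\eta^{-1}\cot(\psi/2)},\ \eta\zeta,\ \eta(1+\mu)e^{i\psi}\Big)\otimes\xi .
\]
The last two entries make this an embedding of $\{(\mu,\psi,\zeta):|\mu|<1\}$. On $Q$, the squared moduli of the first two entries add up to at least $\chi^2/4+(1-\chi)^2\ge1/5$. The derivative of $-\cot(\psi/2)$ is $1/(1-\cos\psi)$. Differentiating along $X_\mu$, we get
\[
X_\mu\Phi_\mu=i\omega\Phi_\mu+O(\eta+|\mu|)\quad\text{uniformly on }Q.
\]

Put $\alpha=\alpha_*-\kappa_j\mu$. By \eqref{almost}, we can fix $\eta$ and $\mu_0$ so small that the velocity $X_\mu\Phi_\mu$ is allowed at $(\alpha,\Phi_\mu)$ on $Q$ for $0\le\mu\le\mu_0$. We can also arrange that this persists when the last two entries are multiplied by any number in $[0,1]$, and that the orbits $\Phi_\mu(\gamma_\mu)$ lie over $\Pi$. Shrinking the last two entries to zero and applying $(*)$, we see that $\Phi_{\mu_0}(\gamma_{\mu_0})$ can be joined to $h_j$ in $\U_{2\eps}$.

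\subsection{Completion of the proof}
Take $\sigma=-1$, so that the rays run to zero and $\kappa=\kappa_j$. Since $r=0$, all points of $\U_{2\eps}$ are allowed. As before, pair the points $h_j$ in trapped components, and lead $h_j$ to an end with $\alpha\notin I$ if its component permits this.

For each remaining $h_j$, take the family constructed above. Multiply the maps $\Phi_\mu$ by large constants so that the compact sets $\bigcup_{0\le\mu\le\mu_0}\Phi_\mu(Q)$ for different $j$ are disjoint from each other and from the rays. Let the arc of $h_j$ finish with the orbits $\Phi_\mu(\gamma_\mu)$, where $\mu$ decreases linearly from $\mu_0$ to $\mu_0/2$. On this final piece $\kappa\alpha'(s)>0$. Apply Lemma \ref{lem:gen}, keeping the rays and the final pieces fixed and moving the other loops off these compact sets. This is possible because $n\ge8$. Let $F$ be given by Lemma \ref{lem:real}.

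We now prolong each final piece to all $\mu\in(0,\mu_0]$. Let $\pi$ be the nearest point projection onto $\Phi_\mu(S^1\times\C)$. Near $\Phi_\mu(Q)$, for $\mu$ in a neighbourhood of $[0,\mu_0]$, define
\[
F'(\alpha,x)=\big((\Phi_\mu)_*X_\mu\big)(\pi x)-(x-\pi x).
\]
This field is smooth, also at $\mu=0$. For $\mu>0$ it has $\Phi_\mu(\gamma_\mu)$ as a hyperbolic attracting orbit. By Lemma \ref{lem:real}(iii), so does $F$ for $\mu_0/2\le\mu\le\mu_0$. On this interval, pass from $F$ to $F'$ through the fields
\[
(1-\vartheta(\mu))F+\vartheta(\mu)F'-\lambda(\mu)(x-\pi'x),
\]
where $\pi'$ is the nearest point projection onto the orbit. Here $\vartheta\in[0,1]$ equals $0$ near $\mu_0$ and $1$ near $\mu_0/2$, and $\lambda\ge0$ vanishes near both endpoints. The last term multiplies the non-trivial Floquet multipliers by $e^{-\lambda p}$, where $p$ is the period. If $\lambda$ is large where $0<\vartheta<1$, the orbit therefore stays hyperbolic and attracting.

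The new field is allowed near the compact closure of the union of the sets $\{\alpha\}\times\Phi_\mu(\gamma_\mu)$, $0<\mu\le\mu_0$. Insert it into $F$ by a cutoff in a thin neighbourhood of that closure. This does not change $F$ near the other parts of the arcs.

We obtain a smooth field which is allowed for $x\ne0$ and equals $\tilde Ax$ near $x=0$. In the set of all non-zero solutions with $\alpha\in I$, consider the covers of the prolonged arcs. They form an open subset, by Lemma \ref{lem:real}(ii) and hyperbolicity. They form a closed subset, because $\|u\|\to0$ along the rays, while $\beta\to0$ as $\mu\to0$ or as the order of the cover tends to infinity. Their norms are bounded, and they include all non-constant solutions of small norm. Rescaling $x$ makes the bound smaller than $R$. This proves (b). \qed

\section{Examples}\label{examples}

In all three examples $r=0$ and $N$ is constant.

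\subsection{Example 1}
Let $\Gamma$ be trivial, and consider
\begin{equation}\label{model}
\dot x=(\alpha+i)x+f(\alpha,x),\qquad x\in\C^m,\quad |\alpha|\le1 .
\end{equation}
For $N<1$, the set $\Sigma_0\cup\{Ng\ge1\}$ is the union of the ellipses
\[
\alpha^2+(l\beta-1)^2\le N^2,\qquad l\ge1.
\]
The only zero of $\Lambda_1$ is $(0,1)$, and its degree is $-m$. The ellipses $l$ and $l+1$ meet exactly when $N\ge1/(2l+1)$. For $N<1/3$ the first ellipse is separated from the others, so \textbf{(G)} holds. For $N=1/3$ the union is connected and accumulates at $\beta=0$, so \textbf{(G)} fails.

A branch still exists for $N=1/3$. To see this, apply Theorem \ref{thm:gain} to $(1-1/k)f$ with $D\subset\{1/2<\beta<2\}$, and take a Hausdorff limit. The limit contains no non-zero constants, since $|(\alpha+i)x|\ge|x|$. Together with Theorems \ref{thm:exact}(b) and \ref{thm:mult}(a), this gives a complete answer:
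\begin{quote}
\emph{For $m\ge2$, system \eqref{model} has a branch from $0$ to $R$ for every $f$ satisfying \textbf{(S)} if and only if $N\le1/3$.}
\end{quote}

For $m=1$ the answer is $N<1$. Indeed, for $N<1$, loops in $\K_N$ satisfy $|\alpha|\le N$ and $|\beta\frac d{dt}\arg v-1|\le N$. Those with winding number one thus form an isolated part of index $-1$. For $N\ge1$, the choice $f=-ix$ destroys all cycles. In particular, \textbf{(K)} does not imply \textbf{(G)} in general.

For comparison, a contour satisfying \eqref{old} must cross the segment $\alpha=0$, $0<\beta<1$. There $M^2=\sum_{l\ge0}(l\beta-1)^{-2}>18$, as one sees from the term $l=0$ and the two terms with $l$ adjacent to $1/\beta$. So \eqref{old} requires $N<0.1$. Now append to $A$ the scalar blocks $-1/2+ik$, $k=1,\dots,p$. Their resolvents on the imaginary axis have norm at most $2$, so \textbf{(G)} still holds for $N<1/3$. However, $M^2\ge2p$ on the segment, and \eqref{old} requires $N<(4\pi p)^{-1/2}$.

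\subsection{Example 2}
Let $f$ in \eqref{model} commute with multiplication by $e^{2\pi i/q}$, and look for orbits with $u(t+2\pi/q)=e^{2\pi i/q}u(t)$. Only the ellipses with $l\equiv1\pmod q$ remain. The first of them is separated from the others if $(1+N)/(q+1)<1-N$. Theorem \ref{thm:gain} therefore gives a branch with this symmetry whenever $N<q/(q+2)$. For odd nonlinearities the condition is $N<1/2$.

\subsection{Example 3}
For the Van der Pol system
\[
\dot x_1=x_2,\qquad \dot x_2=-x_1+\alpha x_2-x_1^2x_2,
\]
the radius obtained in \cite{HBR} is $R\approx0.3$, corresponding to a sector coefficient of about $0.09$. We verify \textbf{(K)} with $N=0.45$ and $I=[-1.08,1.08]$.

A singular value $\varsigma$ of $i\omega-A(\alpha)$ satisfies
\[
\varsigma^4-(2\omega^2+2+\alpha^2)\varsigma^2+(1-\omega^2)^2+\alpha^2\omega^2=0 .
\]
As a quadratic equation in $\omega^2$, this has the discriminant $16\varsigma^2-4\alpha^2+\alpha^4$, which must be non-negative. Hence $\varsigma>0.454$ at $\alpha=\pm1.08$. By Parseval's identity, $\K_N$ has no points over these two values of $\alpha$.

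The period is controlled by an angular variable, as in the closed one-form method of \cite{KB}. The clockwise polar angle $\theta$ of a loop in $\K_N$ satisfies
\[
|\beta\dot\theta-1|\le|\alpha|/2+N\le0.99 .
\]
The loops making one turn therefore have $0.01\le\beta\le1.99$ and form an isolated part. Its linear solutions lie over the single point $(0,1)$, so its index is $-1$. Finally,
\[
|x_1^2x_2|\le\tfrac{2}{3\sqrt3}|x|^3\le0.45|x|\quad\text{for }|x|\le1.08 .
\]
Theorem \ref{thm:exact}(a) gives a branch from $0$ to $R=1.08$, for this nonlinearity and for every other one in the same sector.

\end{document}
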